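\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheeger and Kleiner that the limit of an
admissible inverse system of metric measure graphs is doubling and satisfies a
$(1,1)$-Poincar\'e inequality. Two points of the limit are joined by a random path,
obtained by repeating one operation: lift the path to the next graph and reconnect
its ends. The inequality then follows from Fubini's theorem, with explicit constants.
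The proof needs no Poincar\'e inequality on the graphs and no stability theorem for
Gromov-Hausdorff limits.
\end{abstract}

\title[The Poincar\'e inequality for inverse limits]{A short proof of the Poincar\'e
inequality for inverse limits of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\label{s:intro}

In \cite{CK}, Cheeger and Kleiner introduced a class of inverse systems of metric
measure graphs, called admissible, whose limits include the Laakso spaces \cite{La}.
They showed that all these limits are PI spaces, i.e.\ they are doubling and satisfy a
Poincar\'e inequality in the sense of Heinonen-Koskela \cite{HK}. The purpose of this
paper is to give a simpler proof. We obtain their main result, \cite[Theorem 1.1]{CK},
in the following explicit form; the definitions are recalled in Section \ref{s:prelim}.

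\begin{theorem}
\label{t:main}
Let $(X,d,\mu)$ be the measured Gromov-Hausdorff limit of an admissible inverse system
with constants $m,\Delta,\theta,C$. For $R>0$, put
$$
S=\max\{R,\,m(1+\theta)\}\, ,\qquad K=(2C\Delta)^{2S+1}\, .
$$
Then for all $o\in X$ and $0<r\leq R$,
\begin{equation}
\label{e:doubling}
\mu(B_{2r}(o))\leq K\,\mu(B_r(o))\, ,
\end{equation}
and if $f:X\to\R$ is integrable on $B_r(o)$ and has upper gradient $g$, then
\begin{equation}
\label{e:pi}
\int_{B_r(o)}|f-f_{B_r(o)}|\,d\mu\leq 4Kr\int_{B_{3r}(o)}g\,d\mu\, .
\end{equation}
Thus $X$ is a PI space with a $(1,1)$-Poincar\'e inequality, and with constants
$\beta=K$, $\tau=4K$, $\Lambda=3$.
\end{theorem}

As in the definitions of \cite{CK}, $\beta$ and $\tau$ are functions of the range $R$ of
radii. This is unavoidable for systems indexed by $i\geq 0$, while for systems indexed
by $\Z$ the dependence disappears; see Remark \ref{r:R}.

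Two proofs are given in \cite{CK}. The first averages a Lipschitz function over the
fibers of the projections $X_{i+1}\to X_i$, controls the gradient of the average, and
estimates the resulting telescoping sum by local Poincar\'e inequalities and a covering
argument at each scale. The second uses measured families of paths to compare the
averages of a function over neighboring cells, and then telescopes step functions. Both
yield a uniform inequality on the graphs $X_i$. To reach the limit, both invoke the
theorem of Cheeger \cite{Ch} and Keith \cite{Ke} that Poincar\'e inequalities persist
under measured Gromov-Hausdorff convergence. The extension to quotiented inverse systems
in \cite{CE} also proceeds by way of uniform inequalities on graphs.

Our argument is as follows. To join $x=(x_i)$ to $y=(y_i)$, start with a geodesic from
$x_j$ to $y_j$ in a graph $X_j$ of suitable scale. Lift it at random to $X_{j+1}$, join
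the ends of the lift to $x_{j+1}$ and $y_{j+1}$ by short geodesics, and repeat. The
expected time which the path spends in a set is given by a density, and \emph{lifting
leaves this density unchanged}. So only the short geodesics have to be accounted for,
and they contribute a geometric series. The paths converge to a random path in $X$,
along which we apply the definition of an upper gradient.

In this way the averaging of functions, the local Poincar\'e inequalities, the coverings
and the stability theorem are all dispensed with. Arbitrary upper gradients are treated
at once, so there is no reduction to Lipschitz functions either. Nothing is quoted
beyond basic measure theory.

Several ingredients are not new. The one-step random lift in Lemma \ref{l:lift} is the
Markov chain of \cite[Section 6]{CK}, and the argument for doubling is essentially that
of \cite[Section 3]{CK}; both are proved here in full. Deducing a Poincar\'e inequality
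from a well distributed family of curves is the method of Semmes \cite{Se}; see also
\cite[Chapter 4]{He}, and \cite{FO} for a converse. For related spaces, such families
are assembled from pieces of different scales in \cite{La}, \cite{KS}, \cite{Sc}, and
measures on paths are passed to an inverse limit of graphs in \cite{Ga}. What we add is
the recursion of lifting and reconnecting, which produces the family directly in $X$
and takes the place of the telescoping sums of \cite{CK}.

\subsection*{Organization of the paper}

Section \ref{s:prelim} contains the definitions and describes the limit space.

In Section \ref{s:doubling} we bound the measure of small balls in $X_k$ and deduce
(\ref{e:doubling}).

In Section \ref{s:paths} we lift paths and construct the random path from $x$ to $y$.

In Section \ref{s:pi} we integrate over $x$ and $y$ to obtain (\ref{e:pi}).

\section{Preliminaries}
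\label{s:prelim}

\subsection{PI spaces}

We write $B_r(x)$ and $\bar B_r(x)$ for open and closed balls, and $f_B$ for the mean of
$f$ over $B$. All paths are defined on compact intervals, possibly degenerate, and are
parameterized by arclength. A Borel function $g:X\to[0,\infty]$ is an {\bf upper
gradient} of $f:X\to\R$ if
$$
|f(x)-f(y)|\leq\int_I g(c(t))\,dt
$$
for all $x,y\in X$ and every path $c:I\to X$ from $x$ to $y$.

Following \cite{CK}, we call $(X,d,\mu)$ a {\bf PI space with a $(1,1)$-Poincar\'e
inequality} if balls have finite positive measure and there are constants $\beta(R)$,
$\tau(R)$, $\Lambda$ such that, for $o\in X$ and $0<r\leq R$,
$$
\mu(B_{2r}(o))\leq\beta\,\mu(B_r(o))\, ,\qquad
\int_{B_r(o)}|f-f_{B_r(o)}|\,d\mu\leq\tau r\int_{B_{\Lambda r}(o)}g\,d\mu\, ,
$$
whenever $f$ is bounded and continuous with upper gradient $g$.

\subsection{Admissible inverse systems}

Consider an inverse system
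$$
X_0\stackrel{\pi_0}{\longleftarrow}X_1\stackrel{\pi_1}{\longleftarrow}X_2
\stackrel{\pi_2}{\longleftarrow}\cdots
$$
of connected graphs, each having at least one edge, with path metrics $d_i$ and measures
$\mu_i$. Fix an integer $m\geq 2$, and let $X_i'$ be $X_i$ with each edge cut into $m$
equal edges. An edge $e$ of $X_{i+1}$ lies {\bf over} an edge $e'$ of $X_i'$ if
$\pi_i(e)=e'$.

\begin{definition}[\cite{CK}]
The system is {\bf admissible}, with constants $m,\Delta,\theta,C$, if the following
hold for all $i$.
\begin{enumerate}
\setlength{\itemsep}{.5ex}
\item Each edge of $X_i$ is isometric to $[0,m^{-i}]$, and each vertex has valence at
most $\Delta$.
\item The map $\pi_i:X_{i+1}\to X_i'$ is open and simplicial, and is isometric on each
edge.
\item Each fiber of $\pi_i$ has diameter at most $\theta m^{-(i+1)}$.
\item On each edge of $X_i$, the measure $\mu_i$ is a positive constant times arclength.
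The measures of adjacent edges differ by a factor of at most $C$.
\item $(\pi_i)_*\mu_{i+1}=\mu_i$.
\item For each vertex $b$ of $X_{i+1}$, the sum
$$
\sum_{e\ni b,\ \pi_i(e)=e'}\frac{\mu_{i+1}(e)}{\mu_i(e')}
$$
has the same value for all edges $e'$ of $X_i'$ containing $\pi_i(b)$.
\end{enumerate}
\end{definition}

For $a\in X_i$, let $w_i(a)=m^i\mu_i(e)$, where $e$ is an edge containing $a$; at
vertices we fix any choice of $e$. Thus arclength on $X_i$ is the measure
$w_i^{-1}\mu_i$.

A path in $X_i$ is {\bf polygonal} if it consists of finitely many segments, each
contained in an edge. Any two points of $X_i$ are joined by a geodesic, which is
polygonal.

By (5) there is an edge over each edge $e'$ of $X_i'$, and by (1) and (3) there are only
finitely many. By (2), each point of $\pi_i^{-1}(e')$ lies on one of them. Hence a
polygonal path in $X_i$ can be lifted starting at any point above its initial point.

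\subsection{The limit space}

Let $X$ be the set of sequences $x=(x_i)$ with $\pi_i(x_{i+1})=x_i$, and put
$p_i(x)=x_i$. For $x,y\in X$, a geodesic from $x_i$ to $y_i$ lifts to a path from
$x_{i+1}$ to a point in the fiber of $y_{i+1}$. By (2) and (3), this gives
$$
d_i(x_i,y_i)\leq d_{i+1}(x_{i+1},y_{i+1})\leq d_i(x_i,y_i)+\theta m^{-(i+1)}\, .
$$
Therefore $d(x,y)=\lim_i d_i(x_i,y_i)$ is a metric, and
\begin{equation}
\label{e:dist}
d_k(x_k,y_k)\leq d(x,y)\leq d_k(x_k,y_k)+\theta m^{-k}\, .
\end{equation}

A {\bf cylinder} is a set $p_k^{-1}(A)$ with $A\subset X_k$ Borel. By (\ref{e:dist}), $d$
induces the inverse limit topology, so the cylinders form an algebra which generates the
Borel sets. By (5) and Kolmogorov's extension theorem, applied over each edge of $X_0$,
there is a unique Borel measure $\mu$ with $(p_k)_*\mu=\mu_k$ for all $k$.

The maps $p_k$ are onto, change distances by at most $\theta m^{-k}$, and carry $\mu$ to
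$\mu_k$. Hence $(X,d,\mu)$ is the pointed measured Gromov-Hausdorff limit of the system.

\section{Local geometry and the doubling condition}
\label{s:doubling}

\begin{lemma}
\label{l:ball}
If $e$ is an edge of $X_k$, $a\in e$ and $s>0$, then
$$
\mu_k(\bar B_{sm^{-k}}(a))\leq(2C\Delta)^{s+1}\mu_k(e)\, .
$$
\end{lemma}

\begin{proof}
Let $n=\lceil s\rceil$, and consider sequences of edges $e=e_0,e_1,\ldots,e_n$ in which
consecutive terms are equal or adjacent. Their last terms cover the ball. By (1) there
are at most $(2\Delta)^n$ such sequences, and by (4), $\mu_k(e_n)\leq C^n\mu_k(e)$.
\end{proof}

Given $0<r\leq R$, let $j\geq 0$ be the least integer with $rm^j>1+\theta$, and put
$s=rm^j$. If $j=0$ then $s\leq R$, and otherwise $s\leq m(1+\theta)$. Thus
\begin{equation}
\label{e:scale}
r=sm^{-j}\, ,\qquad 1+\theta<s\leq S\, .
\end{equation}

\begin{proof}[Proof of (\ref{e:doubling})]
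Let $e$ be an edge of $X_j$ containing $o_j$. By (\ref{e:dist}) and (\ref{e:scale}),
$$
p_j^{-1}(e)\subset B_r(o)\subset B_{2r}(o)\subset p_j^{-1}(\bar B_{2sm^{-j}}(o_j))\, .
$$
The first set has measure $\mu_j(e)>0$. By Lemma \ref{l:ball}, the last has measure at
most $K\mu_j(e)$. In particular, balls have finite positive measure.
\end{proof}

\section{Random paths}
\label{s:paths}

We say that a random path $c:I\to X$ has {\bf density} $h$ if for all Borel sets $A$,
$$
\E\,\big|\{t\in I: c(t)\in A\}\big|=\int_A h\,d\mu\, .
$$
Here $|\cdot|$ is Lebesgue measure, and the interval $I$ may also be random.
Equivalently, $\E\int_I g(c(t))\,dt=\int gh\,d\mu$ for all Borel $g\geq 0$. The same
definition applies in $X_i$, with $\mu_i$ in place of $\mu$. Densities add under
concatenation, and a fixed geodesic in $X_i$ has density $1/w_i$ on its image and $0$
elsewhere.

\subsection{Lifting preserves the density}

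The next lemma is the only place where (6) is used.

\begin{lemma}
\label{l:lift}
A polygonal path $c:I\to X_i$ with density $h$ has a random lift
$\tilde c:I\to X_{i+1}$ which takes finitely many values, all polygonal, and has density
$h\circ\pi_i$.
\end{lemma}

\begin{proof}
For an edge $e$ of $X_{i+1}$, put $q(e)=\mu_{i+1}(e)/\mu_i(\pi_i(e))$. By (5), $q$ is a
probability distribution on the edges over any given edge of $X_i'$. For $b\in X_{i+1}$
and an edge $e'\ni\pi_i(b)$ of $X_i'$, put
\begin{equation}
\label{e:q}
q(b)=\sum_{e\ni b,\ \pi_i(e)=e'}q(e)>0\, .
\end{equation}
This does not depend on $e'$. For a vertex $b$ this is (6), and for other points there
is only one $e'$.

Cut $c$ into segments, the $n$-th of which lies in an edge $e_n'$ of $X_i'$. We lift the
$n$-th segment to a random edge $e_n$ over $e_n'$. Choose $e_1$ according to $q$. If the
$n$-th lifted segment ends at $b$, choose $e_{n+1}$ among the edges $e\ni b$ over
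$e_{n+1}'$, with probabilities $q(e)/q(b)$. We claim that
\begin{equation}
\label{e:law}
\Prob(e_n=e)=q(e)\qquad\text{for all $e$ over $e_n'$}\, .
\end{equation}
Assume this for $n$. Let $e$ lie over $e_{n+1}'$, and let $b$ be the point of $e$ above
the end of the $n$-th segment. The $n$-th lifted segment ends at $b$ exactly when
$b\in e_n$. By (\ref{e:q}) with $e'=e_n'$, this has probability $q(b)$. So
$\Prob(e_{n+1}=e)=q(b)\cdot q(e)/q(b)=q(e)$, which proves the claim.

Let $A$ be a Borel subset of the interior of an edge $e$ of $X_{i+1}$. By (\ref{e:law}),
$\Prob(\tilde c(t)\in A)$ equals $q(e)$ if $c(t)\in\pi_i(A)$, and it is $0$ otherwise.
Hence
$$
\E\,\big|\{t:\tilde c(t)\in A\}\big|=q(e)\int_{\pi_i(A)}h\,d\mu_i
=\int_A h\circ\pi_i\,d\mu_{i+1}\, ,
$$
where the last equality follows from (2) and (4). The vertices are null for both sides,
so the proof is complete.
\end{proof}

\subsection{Joining two points of the limit}

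Fix $j\geq 0$ and $s\geq\theta$. For $x,z\in X$, define
$$
\kappa_k(x,z)=
\begin{cases}
1/w_k(z_k)&\text{if } d_k(x_k,z_k)\leq sm^{-k},\\
0&\text{otherwise,}
\end{cases}
\qquad\qquad
\kappa=\sum_{k\geq j}\kappa_k\, .
$$
Note that if a geodesic in $X_k$ has one end at $x_k$ and length at most $sm^{-k}$, then
its density, composed with $p_k$, is at most $\kappa_k(x,\cdot)$.

\begin{proposition}
\label{p:path}
If $d(x,y)\leq 2sm^{-j}$, there is a random path in $X$ from $x$ to $y$ with density at
most $\kappa(x,\cdot)+\kappa(y,\cdot)$.
\end{proposition}

\begin{proof}
For $k\geq j$ we construct a random polygonal path $c_k:I_k\to X_k$ from $x_k$ to $y_k$,
taking finitely many values. We write $h_k$ for its density and put $H_k=h_k\circ p_k$.

Let $c_j$ be a geodesic from $x_j$ to $y_j$. Each half of it has length at most
$sm^{-j}$, so
\begin{equation}
\label{e:start}
H_j\leq\kappa_j(x,\cdot)+\kappa_j(y,\cdot)\, .
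\end{equation}
Given $c_k$, lift it by applying Lemma \ref{l:lift} to the value which it has taken.
Averaging over these values, we see that the lift has density $h_k\circ\pi_k$. Its ends
lie in the fibers containing $x_{k+1}$ and $y_{k+1}$. By (3), they can be joined to
these points by geodesics of length at most $sm^{-(k+1)}$. Attach the two geodesics,
keeping the parameterization on $I_k$, and call the result $c_{k+1}$. Then
$I_k\subset I_{k+1}$, $\pi_k\circ c_{k+1}=c_k$ on $I_k$, and
\begin{equation}
\label{e:step}
H_k\leq H_{k+1}\leq H_k+\kappa_{k+1}(x,\cdot)+\kappa_{k+1}(y,\cdot)\, .
\end{equation}
By (\ref{e:start}) and (\ref{e:step}), the $H_k$ increase to a function
$H\leq\kappa(x,\cdot)+\kappa(y,\cdot)$.

The interval $I=\bigcup_k I_k$ has length at most $2s\sum_{k\geq j}m^{-k}$. For
$t\in I_k$, the points $c_n(t)$, $n\geq k$, are the coordinates of a point $c(t)\in X$.
The map $c:I\to X$ is $1$-Lipschitz by the definition of $d$. It has unit speed, because
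$p_k$ is $1$-Lipschitz and $p_k\circ c=c_k$ on $I_k$. By (\ref{e:dist}), it sends the
ends of $I_k$ to within $\theta m^{-k}$ of $x$ and $y$. So $c$ extends to a path from $x$
to $y$, defined on the closure of $I$. Since each $c_n$ takes finitely many values, the
coordinates of $c(t)$ are jointly measurable in $t$ and the random choices. Hence so is
$c(t)$.

Finally, let $A$ be a cylinder. For all large $k$ we have $A=p_k^{-1}(A_k)$ with
$A_k\subset X_k$ Borel, and so
$$
\E\,\big|\{t\in I_k:c(t)\in A\}\big|=\int_{A_k}h_k\,d\mu_k=\int_A H_k\,d\mu\, .
$$
By monotone convergence, $\E\,|\{t\in I:c(t)\in A\}|=\int_A H\,d\mu$. Two finite measures
which agree on cylinders are equal, so $c$ has density $H$.
\end{proof}

\section{Proof of the Poincar\'e inequality}
\label{s:pi}

\begin{proof}[Proof of (\ref{e:pi})]
Let $B=B_r(o)$, and define $\kappa$ using the numbers $j,s$ in (\ref{e:scale}). If
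$x,y\in B$, then $d(x,y)\leq 2sm^{-j}$. Apply the upper gradient inequality to the path
of Proposition \ref{p:path} and take expectations. This gives
\begin{equation}
\label{e:pointwise}
|f(x)-f(y)|\leq\int_X\big(\kappa(x,z)+\kappa(y,z)\big)\,g(z)\,d\mu(z)\, .
\end{equation}
If $\kappa(x,z)\neq 0$, then $d(x,z)\leq(s+\theta)m^{-j}\leq 2r$ by (\ref{e:dist}). So
only points $z\in B_{3r}(o)$ contribute to the integral. Moreover, by Lemma
\ref{l:ball}, for every $z$ we have
$$
\int_X\kappa(x,z)\,d\mu(x)
=\sum_{k\geq j}\frac{\mu_k(\bar B_{sm^{-k}}(z_k))}{w_k(z_k)}
\leq K\sum_{k\geq j}m^{-k}\leq 2Kr\, .
$$
Therefore, by (\ref{e:pointwise}) and Fubini's theorem,
\begin{align*}
\int_B|f-f_B|\,d\mu
&\leq\frac{1}{\mu(B)}\int_B\int_B|f(x)-f(y)|\,d\mu(x)\,d\mu(y)\\
&\leq 2\int_{B_{3r}(o)}g(z)\int_B\kappa(x,z)\,d\mu(x)\,d\mu(z)\\
&\leq 4Kr\int_{B_{3r}(o)}g\,d\mu\, .
\end{align*}
This completes the proof of Theorem \ref{t:main}.
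\end{proof}

\begin{remark}
\label{r:R}
The radius bound $R$ entered only in (\ref{e:scale}), through the restriction $j\geq 0$.
If the system is indexed by $\Z$, take $j$ to be the least of all integers with
$rm^j>1+\theta$. The same proof then gives (\ref{e:doubling}) and (\ref{e:pi}) for all
$r>0$, with $S=m(1+\theta)$. For systems indexed by $i\geq 0$, some dependence on $R$ is
necessary. Indeed, the successive subdivisions of the trivalent tree, with arclength
measure, form an admissible system whose limit has exponential volume growth.
\end{remark}

\begin{remark}
The uniform inequalities on the graphs, which are the intermediate step in \cite{CK},
are a special case of Theorem \ref{t:main}. If the graphs after $X_i$ are replaced by the
successive subdivisions of $X_i$, the system remains admissible with the same constants,
and its limit is $X_i$.
\end{remark}

\end{document}
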